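\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conv}[theo]{Convention}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\GSV}{\textup{GSV}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\newcommand{\res}[2]{\Res_0\left[\begin{array}{c}#1\\ #2\end{array}\right]}

\begin{document}
\title[Weighted Homogeneity of Complete Intersections]{Weighted Homogeneity of Complete Intersections via the GSV Index}
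\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By work of da Silva Machado--Seade and Liu--Zhang, the $\GSV$ index of a holomorphic vector field on an $n$-dimensional isolated hypersurface singularity is at least $1+(-1)^n\tau$, and this value occurs exactly for weighted homogeneous germs.

We extend both statements to isolated complete intersection singularities of every positive dimension and every codimension. The role of the Tjurina number $\tau$ is played by the length of $\Sym^{\lceil n/2\rceil}T^1$, which equals $\tau$ for hypersurfaces and for $n\leq 3$. This change is necessary: in dimension four and codimension two the bound $1+\tau$ fails by an arbitrarily large amount.
\end{abstract}
\maketitle

\section{Introduction}
Weighted homogeneity is defined by the existence of special coordinates, and it is a classical problem to recognize it intrinsically. Saito \cite{Sai} solved this for isolated hypersurface singularities, and Vosegaard \cite{Vos} extended his numerical criterion to complete intersections. Recently new criteria for hypersurfaces have been found in terms of indices of vector fields. Our purpose is to establish them for complete intersections.

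Let $(X,0)\subset(\CC^N,0)$ be an isolated complete intersection singularity (ICIS) of dimension $n\geq1$, minimally embedded and defined by $f=(f_1,\dots,f_k)$, where $k=N-n\geq 1$. Let $R$ be its local ring, $\mu$ its Milnor number, and
\[
T^1:=\coker\left(Df\colon R^N\to R^k\right)
\]
its Tjurina module. The Tjurina number is $\tau=\dim_\CC T^1$. The germ is called weighted homogeneous if in suitable coordinates it is defined by polynomials that are homogeneous for some positive weights. A vector field on $X$ is a derivation $\nu$ of $R$. It is non-degenerate if its linear part at $0$ is invertible. If $\nu$ has an isolated zero, it has a $\GSV$ index $\GSV(\nu,X,0)$ \cite{GSV,BSS}.

The following theorem is our starting point. The inequality is due to da Silva Machado and Seade, who also obtained some cases of the equivalences. These were proved in full by Liu and Zhang.

\begin{theo}[\cite{MS1,LZ}]\label{t:known}
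Let $k=1$. Every vector field on $X$ with an isolated zero has $\GSV$ index at least $1+(-1)^n\tau$. The germ is weighted homogeneous if and only if it carries a non-degenerate vector field, if and only if some vector field attains this bound.
\end{theo}

To treat arbitrary codimension we set
\[
\tau_p:=\dim_\CC\Sym^p_R T^1\quad(p\geq1),\qquad \tau_*:=\tau_{\lceil n/2\rceil}.
\]
These are positive integers that depend only on $(X,0)$. We have $\tau_*=\tau$ if $k=1$ or $n\leq3$ (see Lemma~\ref{l:columns}), so our main result contains Theorem~\ref{t:known}.

\begin{theo}\label{t:main}
Let $(X,0)$ be an ICIS of dimension $n\geq1$ and of any codimension $k\geq 1$. Every vector field $\nu$ on $X$ with an isolated zero satisfies
\begin{equation}\label{e:bound}
\GSV(\nu,X,0)\geq 1+(-1)^n\tau_* .
\end{equation}
Moreover, the following three conditions are equivalent.
\begin{enumerate}
\item[$(i)$] The germ $(X,0)$ is weighted homogeneous.
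\item[$(ii)$] Some vector field on $X$ is non-degenerate.
\item[$(iii)$] Some vector field on $X$ with an isolated zero gives equality in \eqref{e:bound}.
\end{enumerate}
\end{theo}

The proof rests on an exact formula, whose case $k=1$ is due to G\'omez-Mont \cite{GM}. Extend $\nu$ to a vector field $\tilde\nu=\sum\nu_i\partial_{x_i}$ with an isolated zero in $\CC^N$. Write $\tilde\nu(f)=Cf$ with a $k\times k$ matrix $C$, and put $A:=\cO_{\CC^N,0}/(\nu_1,\dots,\nu_N)$.

\begin{theo}\label{t:formula}
With this notation,
\[
\GSV(\nu,X,0)=
\begin{cases}
\dim_\CC A/(f_1,\dots,f_k)-\tau_* & \text{if $n$ is odd},\\
\dim_\CC (\det C\cdot A)+\tau_* & \text{if $n$ is even}.
\end{cases}
\]
\end{theo}

For odd $n$ this gives \eqref{e:bound} at once. For even $n$ we also write the index as a residue whose numerator is divisible by $\det C$ (Proposition~\ref{p:residue}). Comparing the two expressions shows that $\det C\neq0$ in $A$, which is \eqref{e:bound}. In the case of equality $\det C$ spans the socle of $A$, and we deduce that the semisimple part of $\nu$ has an isolated zero on $X$. Finally, an ICIS with a $\CC^*$-action having an isolated fixed point is weighted homogeneous, whatever the signs of the weights (Proposition~\ref{p:torus}).

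It is natural to ask whether Theorem~\ref{t:main} remains true with $\tau$ in place of $\tau_*$. In the last part of the paper we show that it does not.

\begin{theo}\label{t:tau}
Theorem~\ref{t:main} holds with $\tau$ in place of $\tau_*$ if $k=1$, if $n\leq3$, or if $k=2$ and $n$ is odd. On the other hand, for every $d\geq6$ the equations
\begin{equation}\label{e:example}
\begin{aligned}
f_1&=s^d+x_1^d+x_2^d+y_1^{7d}+y_2^{8d},\\
f_2&=t^d+y_1^d+y_2^d+x_1^{7d}+x_2^{8d}
\end{aligned}
\end{equation}
define a four-dimensional ICIS in $\CC^6$ carrying a vector field $\nu$ with an isolated zero and
\[
\GSV(\nu,X,0)\leq\tau-d^4(d^2-6d+1)<\tau .
\]
\end{theo}

We do not decide the version with $\tau$ for the remaining pairs $(n,k)$.

Let us indicate what is taken from earlier work. Algebraic formulas for the index on an ICIS were given by Graf von Bothmer, Ebeling and G\'omez-Mont \cite{BEG}, using the homology of a complex over $A$, and by Hennings \cite{Hen}, as an alternating sum of mixed multiplicities. The complexes we use are essentially theirs. The point of Theorem~\ref{t:formula} is that the dependence on $\nu$ is reduced to a single length. The idea of comparing an algebraic formula with a residue formula on the socle is that of Liu and Zhang \cite{LZ}. Their final step uses the Hessian and the splitting lemma, and is replaced here by a different argument.

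Gradings of complete intersections arising from derivations were studied by Scheja and Wiebe \cite{SW77,SW80}. The equivalence $(i)\Leftrightarrow(ii)$ belongs to that circle of ideas, and we claim no priority for it. The further criterion of \cite{LZ}, by vector fields transverse to the link, has already been extended to all reduced germs (with outward pointing fields) in \cite{MS2}, and we do not discuss it.

\section{Preliminary}
\subsection{Vector Fields}
We write $\cO=\CC\{x_1,\dots,x_N\}$, $\fm$ for its maximal ideal, and $\ell$ for length.

\begin{conv}\label{conv}
The germ $X$ is an ICIS of dimension $n=N-k\geq1$ defined by $f_1,\dots,f_k\in\fm^2$, with $k\geq1$, and $R=\cO/(f)$. Reducible curves are allowed. For a vector field $\nu$ on $X$ we choose an extension $\tilde\nu=\sum\nu_i\partial_{x_i}$ and a matrix $C$ over $\cO$ with $\tilde\nu(f)=Cf$. We put $M=(\partial\nu_i/\partial x_j)$, and we let $\cP\in\cO$ be the coefficient of $t^n$ in
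\[
\det(I_N+tM)/\det(I_k+tC).
\]
Whenever $A=\cO/(\nu_1,\dots,\nu_N)$ is used, $\tilde\nu$ is assumed to have an isolated zero in $\CC^N$.
\end{conv}

The flow of $\nu$ preserves the singular point, so $\nu_i\in\fm$. Since $f_j\in\fm^2$, the linear part $M(0)$ depends only on $\nu$.

If $\nu$ has an isolated zero on $X$, an extension with an isolated zero exists. Indeed, by Sard's theorem the zeros of $\tilde\nu+\sum a_{ij}f_j\partial_{x_i}$ outside $X$ are isolated for general constants $a_{ij}$. The algebra $A$ is then Artinian Gorenstein.

Let $\Lambda^q:=R\otimes_\cO\Omega^q_{\CC^N,0}$, let $\iota$ be contraction with $\nu$, and put $\omega:=df_1\wedge\dots\wedge df_k\in\Lambda^k$. Then $(\Lambda^\bullet,\iota)$ is the Koszul complex of $\nu_1,\dots,\nu_N$ over $R$, and $\iota(df_j)=0$.

\begin{lemm}\label{l:koszul}
If $\nu$ has an isolated zero, then $H_q(\Lambda^\bullet,\iota)$ is isomorphic to the Koszul homology $H_q(f;A)$. In particular it vanishes for $q>k$. The submodule of $H_k(\Lambda^\bullet,\iota)$ generated by $\omega$ is isomorphic to $\det C\cdot A$.
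\end{lemm}
\begin{proof}
Consider the exterior algebra over $\cO$ on $dx_1,\dots,dx_N,\xi_1,\dots,\xi_k$, with differential $\partial(dx_i)=\nu_i$, $\partial\xi_j=f_j$. Both $(f_j)$ and $(\nu_i)$ are regular sequences. Hence this complex maps quasi-isomorphically onto $(\Lambda^\bullet,\iota)$ and onto the Koszul complex of $f$ over $A$. The cycle $\prod_j\bigl(df_j-(C\xi)_j\bigr)$ maps to $\omega$ in the first, and to $(-1)^k\det C\cdot\xi_1\cdots\xi_k$ in the second.
\end{proof}

\subsection{Indices of Vector Fields}
Suppose that $\nu$ has an isolated zero. Its restriction to the link determines a nowhere zero vector field along the boundary of the Milnor fibre. The $\GSV$ index is the total Poincar\'e--Hopf index of an extension of this field to the Milnor fibre. A field pointing outward along the link therefore has index $1+(-1)^n\mu$. We use the following three theorems.

\begin{theo}[\cite{BEG}]\label{t:BEG}
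Let $h_i$ be the length of the $i$-th homology of the complex of K\"ahler differentials
\[
0\to\Omega^n_{X,0}\xrightarrow{\iota}\Omega^{n-1}_{X,0}\xrightarrow{\iota}\cdots\xrightarrow{\iota}\Omega^0_{X,0}\to0 .
\]
Then $\GSV(\nu,X,0)=\sum_{i=0}^n(-1)^ih_i$.
\end{theo}

Note that $h_0=\ell\bigl(\cO/(f,\nu_1,\dots,\nu_N)\bigr)$.

\begin{theo}[\cite{LSS}, see also {\cite[Chapter 5]{BSS}}]\label{t:LSS}
Let $n\geq2$. Choose coordinates such that $\nu_1,\dots,\nu_n,f_1,\dots,f_k$ is a regular sequence, as is the case after a general linear change. Then
\[
\GSV(\nu,X,0)=\frac1{(2\pi\sqrt{-1})^n}\int_\Gamma\frac{\cP\,dx_1\wedge\dots\wedge dx_n}{\nu_1\cdots\nu_n},
\]
where $\Gamma=\{x\in X: |\nu_i(x)|=\epsilon_i,\ 1\leq i\leq n\}$ for small $\epsilon_i>0$, oriented by $d\arg\nu_1\wedge\dots\wedge d\arg\nu_n$.
\end{theo}

\begin{theo}[\cite{Gre,Vos}]\label{t:Vos}
An ICIS of positive dimension is weighted homogeneous if and only if $\mu=\tau$.
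\end{theo}

\subsection{Symmetric Powers of the Tjurina Module}
Let $S=R[u_1,\dots,u_k]=\bigoplus S_j$ and $b=\sum u_j\,df_j$. For $0\leq p\leq n$, exterior multiplication by $b$ defines complexes
\begin{align*}
K_p&\colon\quad \Lambda^{N-p}\to\Lambda^{N-p+1}\otimes S_1\to\dots\to\Lambda^N\otimes S_p,\\
F_p&\colon\quad S_p^*\to\Lambda^1\otimes S_{p-1}^*\to\dots\to\Lambda^p .
\end{align*}
We place $K_p$ in cohomological degrees $0,\dots,p$. The pairings $\Lambda^i\otimes\Lambda^{N-i}\to\Lambda^N\cong R$ identify $K_p$ with the dual of $F_p$, up to signs. The last cokernel of $F_p$ is $\Omega^p_{X,0}$, and $H^p(K_p)=\Sym^pT^1$.

Joining $F_{n-p}$ to $K_p$ by the map $\omega\wedge\colon\Lambda^{n-p}\to\Lambda^{N-p}$ gives a free complex $\cC^p$, which we place in homological degrees $n+1,\dots,0$. These are the complexes of Eagon--Northcott and Buchsbaum--Rim type attached to the matrix $Df$ \cite[\S A2.6]{Eis}. They are defined for a $k\times N$ matrix over any ring, they are exact wherever the matrix is surjective, and $\cC^p$ is dual to $\cC^{n-p}$. The next lemma is a standard consequence (compare \cite{Gre}).

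\begin{lemm}\label{l:columns}
\begin{enumerate}
\item For $0\leq p\leq n$ the complex $F_p$ is a resolution of $\Omega^p_{X,0}$.
\item For $2\leq p\leq n$ we have $\ell(H^{p-1}(K_p))=\tau_p$, and $H^j(K_p)=0$ for $0<j<p-1$. Moreover $\omega\wedge\colon\Omega^{n-p}_{X,0}\to H^0(K_p)$ is an isomorphism.
\item For $1\leq p\leq n-1$ we have $\tau_p=\tau_{n-p}$.
\item If $k=1$ or $n\leq3$, then $\tau_*=\tau$.
\end{enumerate}
\end{lemm}
\begin{proof}
The discriminant of $f$ is a hypersurface germ in $\CC^k$ \cite{Loo}. After a linear change of the $f_j$ it meets the last coordinate axis only at $0$. Then $Df$ is surjective on the punctured spectrum of $R':=\cO/(f_1,\dots,f_{k-1})$, a Gorenstein ring of dimension $n+1$. By the acyclicity lemma, the complex $\cC^p$ formed over $R'$ resolves a module $E_p$ of finite length. Hence $E_{n-p}\cong\Ext^{n+1}_{R'}(E_p,R')$ is the Matlis dual of $E_p$.

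Now reduce modulo $f_k$. Over $R$ we get $H_i(\cC^p)=0$ for $i\geq2$, while $H_1(\cC^p)$ and $H_0(\cC^p)$ are the kernel and cokernel of $f_k$ on $E_p$. These have the same length, which is $\tau_p$ when $p\geq1$. This proves (1) and (2), and Matlis duality gives (3). For (4), if $k=1$ then $T^1$ is cyclic, so $\Sym^pT^1\cong T^1$ for all $p\geq1$. If $n\leq2$ then $\tau_*=\tau$ by definition, and if $n=3$ we use (3).
\end{proof}

\section{An Algebraic Formula for the GSV Index}\label{s:formula}
Throughout this section $\nu$ has an isolated zero. We prove Theorem~\ref{t:formula}, and then a second formula that involves $\tau$ itself.

Since $\iota(b)=0$, contraction anticommutes with multiplication by $b$. We obtain a double complex
\[
K_0\xrightarrow{\iota}K_1\xrightarrow{\iota}\cdots\xrightarrow{\iota}K_n,
\]
with the term $\Lambda^{N-p+j}\otimes S_j$ in column $p$ and row $j$. Let $L$ be its total complex, graded by $p+j$.

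The complex $L$ is dual to the total complex of $F_n\to\dots\to F_0$. By Lemma~\ref{l:columns}(1), the latter is a bounded free complex quasi-isomorphic to the complex in Theorem~\ref{t:BEG}. Since $R$ is Gorenstein, on modules of finite length $\Ext^i_R(-,R)$ vanishes for $i\neq n$ and preserves length for $i=n$. Writing $\chi$ for the alternating sum of the lengths of cohomology, we conclude that
\begin{equation}\label{e:L}
H^i(L)=0\ \ (i<n),\qquad \ell(H^n(L))=h_0,\qquad \GSV(\nu,X,0)=(-1)^n\chi(L).
\end{equation}

Let $\cT\subset L$ be the subcomplex with $\cT^p=H^0(K_p)$ for $0\leq p\leq n$, and let $Q=L/\cT$.

\begin{lemm}\label{l:tail}
The cohomology of $Q$ has finite length and vanishes in degrees $\leq1$. For $1\leq m\leq n$,
\[
\sum_{i\geq2m}(-1)^i\ell(H^i(Q))=\tau_m .
\]
\end{lemm}
\begin{proof}
Take the spectral sequence that starts with the cohomology of the columns of $Q$. By Lemma~\ref{l:columns}(2), its only nonzero terms are $H^j(K_p)$ with $j\geq1$, $p\leq n$ and $p-j\in\{0,1\}$, and such a term has length $\tau_p$. The differential $d_r$ raises $p-j$ by $2r-1$, so it vanishes for $r\geq2$. Hence for $1\leq j\leq n-1$ there are exact sequences
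\[
0\to H^{2j}(Q)\to H^j(K_j)\to H^j(K_{j+1})\to H^{2j+1}(Q)\to0,
\]
and the only other cohomology is $H^{2n}(Q)=H^n(K_n)$. The sum in question is therefore $\sum_{j=m}^{n-1}(\tau_j-\tau_{j+1})+\tau_n=\tau_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:formula}]
As $\cT$ lives in degrees $\leq n$, we have $H^i(L)\cong H^i(Q)$ for $i>n$, and an exact sequence
\[
H^n(\cT)\xrightarrow{\rho}H^n(L)\to H^n(Q)\to0 .
\]
If $n$ is odd, Lemma~\ref{l:tail} with $m=(n+1)/2$ gives $\chi(L)=-h_0+\tau_*$. By \eqref{e:L} this is the claim.

If $n$ is even, Lemma~\ref{l:tail} with $m=n/2$ gives
\begin{equation}\label{e:rho}
\GSV(\nu,X,0)=\chi(L)=\ell(\operatorname{im}\rho)+\tau_* .
\end{equation}
By Lemma~\ref{l:columns}(2) we have $\cT^n=R\omega$. Row $j$ of the double complex is
\[
\bigl(\Lambda^N\xrightarrow{\iota}\cdots\xrightarrow{\iota}\Lambda^{k+j}\bigr)\otimes S_j,
\]
which by Lemma~\ref{l:koszul} is exact except at its last term. So $L$ is quasi-isomorphic to the complex formed by the last cokernels of its rows. This complex begins in degree $n$ with $\Lambda^k/\iota\Lambda^{k+1}$. Thus $H^n(L)$ embeds in $\Lambda^k/\iota\Lambda^{k+1}$, and $\operatorname{im}\rho$ is the submodule generated by $\omega$. By Lemma~\ref{l:koszul} it is isomorphic to $\det C\cdot A$.
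\end{proof}

\begin{prop}\label{p:second}
If $n\geq3$, then
\[
\GSV(\nu,X,0)=(-1)^n\tau+\sum_{i=0}^{n-3}(-1)^ih_i .
\]
\end{prop}
\begin{proof}
Lemma~\ref{l:tail} with $m=1$ gives $\chi(L)=\chi(\cT)+\tau$. For $p\leq2$ both $H^{p-1}(Q)$ and $H^p(L)$ vanish, so $H^p(\cT)=0$. For $p\geq2$ the isomorphisms $\Omega^{n-p}_{X,0}\cong\cT^p$ of Lemma~\ref{l:columns}(2) commute with $\iota$ up to sign, because $\iota\omega=0$. Hence $\ell(H^p(\cT))=h_{n-p}$ for $3\leq p\leq n$, and \eqref{e:L} gives the formula.
\end{proof}

To compute the $h_i$ we use a form of the complex of \cite{BEG}. Let $G=\cO\langle dx_i,\xi_j,\theta_j\rangle$ be the free graded commutative $\cO$-algebra on generators $dx_1,\dots,dx_N,\xi_1,\dots,\xi_k$ of degree $1$ and $\theta_1,\dots,\theta_k$ of degree $2$, with differential
\[
\partial(dx_i)=\nu_i,\qquad\partial\xi_j=f_j,\qquad\partial\theta_j=df_j-(C\xi)_j .
\]
Here $\tilde\nu$ may be any extension of $\nu$.

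\begin{lemm}\label{l:G}
We have $h_i=\ell(H_i(G))$ for $i\leq n-2$.
\end{lemm}
\begin{proof}
Since $f$ is a regular sequence, dividing by the $f_j$ and $\xi_j$ gives a quasi-isomorphism $G\to R\langle dx_i,\theta_j\rangle$. Filter the target by the number of factors $dx_i,\theta_j$. The $p$-th graded piece lies in degrees $p,\dots,2p$, and for $p\leq n$ it is $F_p$. By Lemma~\ref{l:columns}(1), the subcomplex with at most $n-1$ factors is quasi-isomorphic to $\Omega^{n-1}_{X,0}\to\dots\to\Omega^0_{X,0}$. This subcomplex contains all terms of degree $\leq n-1$.
\end{proof}

\section{Criteria of Weighted Homogeneity}
We begin with diagonal vector fields. In the next statement the weights may be positive, negative or zero.

\begin{prop}\label{p:torus}
Suppose that each $f_j$ is a polynomial, homogeneous of weight $d_j$ for integer weights $w_1,\dots,w_N$ of the variables. If $E=\sum w_ix_i\partial_{x_i}$ has an isolated zero on $(X,0)$, then $(X,0)$ is weighted homogeneous.
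\end{prop}
\begin{proof}
We compute the index of $E$ in two ways.

\emph{Step 1: the topological value.} The field $E$ is homotopic to $\sqrt{-1}\,E$ through its multiples by complex numbers of modulus one. The real flow of $\sqrt{-1}\,E$ is unitary, so this field is tangent to the link. It has no zero there, so the linear homotopy from it to the outward normal field has no zero either. Hence
\begin{equation}\label{e:top}
\GSV(E,X,0)=1+(-1)^n\mu .
\end{equation}

\emph{Step 2: at most one equation has weight zero.} Write $\CC^N=V_+\oplus V_0\oplus V_-$ according to the signs of the $w_i$, with dimensions $N_+,N_0,N_-$. Let $k_+,k_0,k_-$ count the signs of the $d_j$. Only the equations of weight zero can be nonzero on $V_0$, and $0$ is isolated in $X\cap V_0$. Therefore $N_0\leq k_0$. Put $e_\pm=N_\pm-k_\pm$, so that
\[
e_++e_-=n+k_0-N_0>0 .
\]
Changing the sign of $E$ if needed, we assume $e_+\geq e_-$. Then $e_+>0$. The germ $X_+:=X\cap V_+$ is defined in $V_+$ by the $k_+$ equations of positive weight, so $\dim X_+\geq e_+$.

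Suppose that $k_0\geq1$. If $d_j\leq0\leq w_i$, then $\partial f_j/\partial x_i$ has weight $\leq0$ and no constant term, so it vanishes on $V_+$. Since $Df$ is surjective on $X_+\setminus\{0\}$, the $(k_-+k_0)\times N_-$ matrix
\[
\left(\partial f_j/\partial x_i\right)_{d_j\leq0,\ w_i<0}
\]
has rank $k_-+k_0$ there. It vanishes at $0$. The height bound for ideals of maximal minors now gives
\[
e_+\leq\dim X_+\leq N_--(k_-+k_0)+1=e_--k_0+1 .
\]
Thus $k_0=1$, $e_+=e_-$ and $n=2e_++N_0-1$. In all, there are three cases:
\begin{enumerate}
\item[(a)] $k_0=N_0=0$;
\item[(b)] $k_0=1$, $N_0=0$, and $n$ is odd;
\item[(c)] $k_0=N_0=1$, and $n$ is even.
\end{enumerate}
In (b) and (c) let $f_1$ be the equation of weight zero. In (c) let $z$ be the variable of weight zero, and let $\varphi(z)=f_1|_{V_0}$. This is a nonzero function, of some order $r\geq2$.

\emph{Step 3: the algebraic value.} We claim that
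\begin{equation}\label{e:alg}
\GSV(E,X,0)=1+(-1)^n\tau .
\end{equation}
For $n\leq2$ we use Theorem~\ref{t:formula}. If $n=1$, then $N_0=0$ and $A=\CC$, which gives \eqref{e:alg}. Let $n=2$. In case (a) we have $A=\CC$ and $\det C=\prod d_j\neq0$. In case (c) we take the extension $E+f_1\partial_z$. Then $A=\CC\{z\}/(\varphi)$ and $C=\diag(\varphi',d_2,\dots,d_k)$ over $A$. In both cases $\ell(\det C\cdot A)=1$, as required.

For $n\geq3$ we form $G$ with the extension $E$ and $C=\diag(d_j)$. Setting $x_i=dx_i=0$ for all $i$ with $w_i\neq0$ is a quasi-isomorphism, since $\partial(dx_i)=w_ix_i$. In the quotient we have $\partial\xi_j=0$ and $\partial\theta_j=-d_j\xi_j$ whenever $d_j\neq0$. Each such pair $\xi_j,\theta_j$ generates a tensor factor quasi-isomorphic to $\CC$.

In case (a) nothing else remains. In case (b) there remains $\CC\langle\xi_1,\theta_1\rangle$ with zero differential. In case (c), after dividing by $\xi_1$ and $\partial\xi_1=\varphi$, there remains
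\[
\bigl(\CC\{z\}/(\varphi)\bigr)\langle dz,\theta_1\rangle,\qquad \partial(dz)=0,\quad\partial\theta_1=\varphi'\,dz .
\]
So in the three cases the lengths of $H_0(G),H_1(G),\dots$ are
\[
(1,0,0,\dots),\qquad(1,1,1,\dots),\qquad(r,r-1,r-1,\dots).
\]
By Lemma~\ref{l:G} and the parities found in Step 2, we get $\sum_{i=0}^{n-3}(-1)^ih_i=1$ in each case. Proposition~\ref{p:second} gives \eqref{e:alg}.

Comparing \eqref{e:top} and \eqref{e:alg} we obtain $\mu=\tau$, and Theorem~\ref{t:Vos} applies.
\end{proof}

\begin{theo}\label{t:linear}
Let $\nu$ be a vector field on $X$. If $\nu$ is non-degenerate, or if $\cP(0)\neq0$, then $(X,0)$ is weighted homogeneous.
\end{theo}
\begin{proof}
We use the formal Chevalley decomposition \cite{SW80}. On each $\cO/\fm^r$ the semisimple part of $\tilde\nu$ is a derivation and is a polynomial in $\tilde\nu$. In the limit we get a derivation $E$ of $\widehat\cO$ that preserves $(f)\widehat\cO$. Lift eigenbases of $\fm/\fm^2$ and of $(f)/\fm(f)$ to eigenvectors of $E$. This gives formal coordinates and formal equations with
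\[
E=\sum w_ix_i\partial_{x_i},\qquad E(f_j)=d_jf_j ,
\]
where the $w_i$ and $d_j$ are the eigenvalues of $M(0)$ and $C(0)$.

An ICIS is finitely determined for contact equivalence \cite{Loo}. Truncating the formal equations in a high degree therefore gives polynomials that define a germ isomorphic to $X$ and still satisfy $E(f_j)=d_jf_j$. We replace $X$ by this germ. Put $W=\diag(w_i)$ and $D=\diag(d_j)$.

We claim that $E$ has an isolated zero on $X$. This is clear if $\nu$ is non-degenerate. Suppose that $\cP(0)\neq0$ and that $X\cap\ker W$ contains a curve through $0$. Let $q\neq0$ be a smooth point of this curve near $0$. Differentiating $E(f_j)=d_jf_j$ at $q$ shows that the surjection $df_q\colon\CC^N\to\CC^k$ intertwines $W$ and $D$. Hence $W$ preserves $T_qX$, and
\[
\frac{\det(I_N+tW)}{\det(I_k+tD)}=\det\left(I_n+tW|_{T_qX}\right).
\]
It follows that $\cP(0)=\det(W|_{T_qX})$. But $W$ kills the tangent line to the curve at $q$, so this determinant is zero. This contradiction proves the claim.

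Finally, choose a $\QQ$-linear map $\lambda\colon\sum\QQ w_i\to\QQ$ that takes each nonzero $w_i$ to a nonzero integer. The $f_j$ are homogeneous for the weights $\lambda(w_i)$, and the corresponding diagonal field has the same zeros as $E$. Proposition~\ref{p:torus} applies.
\end{proof}

\section{A Residue Formula for the GSV Index}
The following proposition extends \cite[Proposition 4.3]{LZ} to arbitrary codimension. We write $dx=dx_1\wedge\dots\wedge dx_N$.

\begin{prop}\label{p:residue}
Let $n\geq2$, and suppose that $\tilde\nu$ has an isolated zero. In coordinates as in Theorem~\ref{t:LSS},
\[
\GSV(\nu,X,0)=\res{\cP\det C\;dx}{\nu_1,\dots,\nu_N}.
\]
\end{prop}
\begin{proof}
Put $\nu'=(\nu_1,\dots,\nu_n)$, $\nu''=(\nu_{n+1},\dots,\nu_N)$ and $J=(\partial f_j/\partial x_{n+l})_{1\leq j,l\leq k}$. Then $dx_1\wedge\dots\wedge dx_n\wedge df_1\wedge\dots\wedge df_k=\det J\,dx$. Theorem~\ref{t:LSS} and the Leray residue formula give
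\[
\GSV(\nu,X,0)=\res{\cP\det J\;dx}{\nu',f}.
\]
We have $Cf\equiv J\nu''$ modulo $(\nu')$. The sequence $(\nu',Cf)$ need not be regular, so we perturb it before applying the transformation law.

Choose $s$ such that $\fm^s$ lies in both $(\nu',f)$ and $(\nu',\nu'')$. Let $f^{[r]}$ be the column with entries $f_j^r$. For large $r$ there are matrices $\Delta,\Delta'$ with entries in $\fm^s$ such that
\[
f^{[r]}=\Delta f,\qquad f^{[r]}\equiv\Delta'\nu''\pmod{(\nu')}.
\]
The sequence $(\nu',f^{[r]})$ has an isolated zero. By semicontinuity of fibre dimension, so does $(\nu',f^{[r]}+\lambda^{-1}Cf)$ for a large constant $\lambda$. Put $g=Cf+\lambda f^{[r]}$. Then $(\nu',g)$ is a regular sequence, and
\[
g=(C+\lambda\Delta)f\equiv(J+\lambda\Delta')\nu''\pmod{(\nu')}.
\]
Two applications of the transformation law give
\begin{align*}
\res{\cP\det(J+\lambda\Delta')\,dx}{\nu',f}
&=\res{\cP\det(J+\lambda\Delta')\det(C+\lambda\Delta)\,dx}{\nu',g}\\
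&=\res{\cP\det(C+\lambda\Delta)\,dx}{\nu',\nu''}.
\end{align*}
By the choice of $s$, we may delete $\Delta'$ from the first residue and $\Delta$ from the last.
\end{proof}

\section{The Lower Bound and Its Equality Case}
\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $n$ be odd. Since $\ell(A/(f))\geq1$, Theorem~\ref{t:formula} gives \eqref{e:bound}, with equality exactly when $(f,\nu_1,\dots,\nu_N)=\fm$. As $f_j\in\fm^2$, this says that $\nu$ is non-degenerate. Hence $(ii)\Leftrightarrow(iii)$, and $(ii)\Rightarrow(i)$ by Theorem~\ref{t:linear}.

Let $n$ be even, and use coordinates as in Proposition~\ref{p:residue}. By Theorem~\ref{t:formula},
\[
\GSV(\nu,X,0)=\ell(\det C\cdot A)+\tau_*>0 .
\]
If $\det C$ were zero in $A$, the index would vanish by Proposition~\ref{p:residue}. So $\ell(\det C\cdot A)\geq1$, which is \eqref{e:bound}. If $\nu$ is non-degenerate, then $A=\CC$ and equality holds. Thus $(ii)\Rightarrow(iii)$.

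Now suppose that $n$ is even and that equality holds for $\nu$. Then $\det C\cdot A$ has length one and is killed by $\fm$. Hence $\cP\det C=\cP(0)\det C$ in $A$, and Proposition~\ref{p:residue} gives
\[
1+\tau_*=\cP(0)\cdot\res{\det C\;dx}{\nu_1,\dots,\nu_N}.
\]
Therefore $\cP(0)\neq0$, and $X$ is weighted homogeneous by Theorem~\ref{t:linear}. Thus $(iii)\Rightarrow(i)$.

In both parities $(i)\Rightarrow(ii)$, because the Euler field acts on the Zariski cotangent space with positive eigenvalues.
\end{proof}

We note a consequence for surfaces. The Auslander module of a normal surface singularity is the middle term of the non-split extension of the maximal ideal by the canonical module. Martsinkovsky \cite{Mar} asked whether it is isomorphic to $(\Omega^1)^{**}$ precisely in the graded case, and proved the isomorphism for graded Gorenstein rings. Hypersurfaces are studied in \cite{Mar,YK}. We obtain the converse for all complete intersections.

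\begin{coro}
Let $X$ be a two-dimensional ICIS. If $(\Omega^1_{X,0})^{**}$ surjects onto $\fm R$, in particular if it is isomorphic to the Auslander module, then $X$ is weighted homogeneous.
\end{coro}
\begin{proof}
Such a surjection is contraction with a vector field $\nu$, which has an isolated zero. Under the identifications $\Lambda^{N-p}\cong\bigwedge^pR^N$, the map $\cT^1\to\cT^2$ of \S\ref{s:formula} is, up to sign,
\[
\nu\wedge\colon\Der(R)\to\bigl(\textstyle\bigwedge^2\Der(R)\bigr)^{**}\cong R .
\]
Since $R$ is normal, the wedge pairing identifies $\Der(R)$ with its dual $(\Omega^1_{X,0})^{**}$. So the image of this map is $\fm R$, and $\ell(H^2(\cT))=1$. By \eqref{e:rho} the index of $\nu$ is at most $1+\tau_*$, and Theorem~\ref{t:main} applies.
\end{proof}

\section{Comparison with the Tjurina Number}
We now prove Theorem~\ref{t:tau}. The cases $k=1$ and $n\leq3$ follow from Lemma~\ref{l:columns}(4).

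\begin{prop}
If $k=2$, then $\tau_*\leq\tau$. If moreover $n$ is odd, Theorem~\ref{t:main} holds with $\tau$ in place of $\tau_*$.
\end{prop}
\begin{proof}
We may assume $n\geq3$. The algebra $\Sym T^1$ is the quotient of $S=R[u_1,u_2]$ by linear forms, so $\operatorname{Tor}_1^S(\Sym T^1,R)$ is concentrated in degree one. For $p\geq2$ the Koszul complex of $u_1,u_2$ therefore gives an exact sequence
\[
\Sym^{p-1}T^1\to(\Sym^pT^1)^{\oplus2}\to\Sym^{p+1}T^1\to0 .
\]
Hence $2\tau_p\leq\tau_{p-1}+\tau_{p+1}$. Since $\tau_1=\tau_{n-1}$, convexity gives $\tau_*\leq\tau$.

For odd $n$ we get $\GSV(\nu,X,0)\geq1-\tau_*\geq1-\tau$. A field of index $1-\tau$ thus gives equality in \eqref{e:bound}, and then $X$ is weighted homogeneous. Conversely, the Euler field of a weighted homogeneous germ has index $1-\mu=1-\tau$.
\end{proof}

For the rest of the section $X\subset\CC^6$ is defined by \eqref{e:example}. Put
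\[
(e_1,e_2)=(7d,8d),\qquad a_i=d/e_i .
\]
All constructions below are symmetric under the exchange of $(s,x_1,x_2)$ with $(t,y_1,y_2)$.

\begin{lemm}
The germ $(X,0)$ is an ICIS of dimension four.
\end{lemm}
\begin{proof}
Suppose that $\lambda_1df_1+\lambda_2df_2=0$ at a point of $X$ near $0$, with $(\lambda_1,\lambda_2)\neq0$. If $\lambda_2=0$, then $s=x=y=0$, and $f_2=0$ gives $t=0$. The case $\lambda_1=0$ is symmetric.

Otherwise $s=t=0$. If $x_i\neq0$, then $\lambda_1/\lambda_2=-x_i^{e_i-d}/a_i$ is small. If $y_i\neq0$, then $\lambda_2/\lambda_1$ is small. These cannot both happen, so by symmetry we may assume $y=0$. Then $x_1^d=-x_2^d$ and $x_2^{7d}(x_2^d-1)=0$, so $x=0$.
\end{proof}

Define
\begin{align*}
E_1&=s\partial_s+\sum_i x_i\partial_{x_i}+\sum_i a_iy_i\partial_{y_i},&
r_1&=\sum_i a_ix_i^d+\sum_i a_i^{-1}y_i^{e_i},\\
E_2&=t\partial_t+\sum_i y_i\partial_{y_i}+\sum_i a_ix_i\partial_{x_i},&
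r_2&=\sum_i a_iy_i^d+\sum_i a_i^{-1}x_i^{e_i}.
\end{align*}
Then $E_j(f_j)=d\cdot f_j$, $E_2(f_1)=d\cdot r_1$ and $E_1(f_2)=d\cdot r_2$. Hence the vector field
\[
\nu:=s^{d-1}E_2+t^{d-1}E_1-r_1\partial_s-r_2\partial_t
\]
satisfies $\nu(f_1)=d\cdot t^{d-1}f_1$ and $\nu(f_2)=d\cdot s^{d-1}f_2$, so it is tangent to $X$. Its components are
\begin{align*}
\nu(s)&=st^{d-1}-r_1,&\nu(x_i)&=(a_is^{d-1}+t^{d-1})x_i,\\
\nu(t)&=ts^{d-1}-r_2,&\nu(y_i)&=(s^{d-1}+a_it^{d-1})y_i .
\end{align*}
Let $\cI\subset\cO$ be the ideal generated by these six functions together with $f_1,f_2$.

\begin{lemm}\label{l:I}
We have $\fm^{6d}\subset\cI$, so $\nu$ has an isolated zero on $X$. Moreover
\[
h_0=\ell(\cO/\cI)\geq(d-1)^2d^4,\qquad \ell\bigl(\cO/(\cI,x_1x_2)\bigr)\leq2d^5 .
\]
\end{lemm}
\begin{proof}
The eight generators of $\cI$ have order $d$. Their initial forms are obtained by deleting the terms $x_i^{e_i}$ and $y_i^{e_i}$. We show that these forms have no common zero except $0$.

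If $s=t=0$, then $\sum x_i^d=\sum a_ix_i^d=0$ gives $x=0$, and likewise $y=0$. Suppose that $(s,t)\neq0$. The four expressions $a_is^{d-1}+t^{d-1}$ and $s^{d-1}+a_it^{d-1}$ are pairwise independent linear forms in $(s^{d-1},t^{d-1})$. So at most one of $x_1,x_2,y_1,y_2$ is nonzero, and by symmetry we may assume $y=0$. The initial form of $f_2$ gives $t=0$. Then $\nu(x_i)=0$ gives $x=0$, and the initial form of $f_1$ gives $s=0$, a contradiction.

Six general combinations of the initial forms thus form a regular sequence, whose ideal contains every form of degree greater than $6(d-1)$. Nakayama's lemma gives $\fm^{6d}\subset\cI$. In the same way, five general combinations on the hyperplane $x_i=0$ give $\ell(\cO/(\cI,x_i))\leq d^5$, and the last inequality follows. Finally, $\cI\subset(s^{d-1},t^{d-1},x_1^d,x_2^d,y_1^d,y_2^d)$, which bounds $h_0$ from below.
\end{proof}

\begin{lemm}\label{l:ann}
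In $H_1(\Lambda^\bullet,\iota)$ we have $x_1x_2[df_1]=0$ and $y_1y_2[df_2]=0$.
\end{lemm}
\begin{proof}
By symmetry it suffices to treat $df_1$. Let
\[
\eta=s\,dx_1\wedge dx_2-x_1\,ds\wedge dx_2+x_2\,ds\wedge dx_1 .
\]
Its contraction with $E_1$ is zero, and we find
\[
\iota\eta=(a_2-a_1)x_1x_2s^{d-1}ds+(a_1s^d+r_1)x_1\,dx_2-(a_2s^d+r_1)x_2\,dx_1 .
\]
Eliminating $s^d$ by means of $f_1=0$, we obtain in $\Lambda^1$
\begin{equation}\label{e:eta}
\iota\eta=\frac{a_2-a_1}{d}\,x_1x_2\,df_1+\sum_{i=1}^2y_i^{e_i-1}\zeta_i,
\end{equation}
where
\[
\zeta_i=(a_i^{-1}-a_1)y_ix_1\,dx_2-(a_i^{-1}-a_2)y_ix_2\,dx_1-(a_2-a_1)a_i^{-1}x_1x_2\,dy_i .
\]
With $\alpha=s^{d-1}$ and $\beta=t^{d-1}$, the function $\iota\zeta_i$ is $x_1x_2y_i$ times
\[
(a_i^{-1}-a_1)(a_2\alpha+\beta)-(a_i^{-1}-a_2)(a_1\alpha+\beta)-(a_2-a_1)(a_i^{-1}\alpha+\beta)=0 .
\]
So $\zeta_i$ is a cycle. The ideal $\cI$ kills Koszul homology, and $y_i^{e_i-1}\in\fm^{6d}\subset\cI$. Hence $y_i^{e_i-1}\zeta_i$ is a boundary, and by \eqref{e:eta} so is $x_1x_2\,df_1$.
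\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:tau}]
Choose an extension of $\nu|_X$ with an isolated zero in $\CC^6$, and form $A$. Since $A$ is Artinian Gorenstein, $H_2(f;A)$ is dual to $H_0(f;A)$, so both have length $h_0$. The Koszul complex of $f_1,f_2$ over $A$ has Euler characteristic zero. By Lemma~\ref{l:koszul} we conclude that $\ell(H_1(\Lambda^\bullet,\iota))=2h_0$.

Let $B\subset H_1(\Lambda^\bullet,\iota)$ be the submodule generated by $[df_1]$ and $[df_2]$. The first homology of $(\Omega^\bullet_{X,0},\iota)$ is $H_1(\Lambda^\bullet,\iota)/B$, so $h_1=2h_0-\ell(B)$. By Lemmas~\ref{l:I} and~\ref{l:ann} and symmetry, $\ell(B)\leq4d^5$. Proposition~\ref{p:second} with $n=4$ now gives
\[
\GSV(\nu,X,0)-\tau=h_0-h_1=\ell(B)-h_0\leq4d^5-(d-1)^2d^4 .
\]
The right side equals $-d^4(d^2-6d+1)$, which is negative for $d\geq6$.
\end{proof}

\end{document}
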